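\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\l{\lambda}\def\vp{\varphi}\def\ve{\varepsilon}\def\vk{\varkappa}\def\g{\gamma}
\def\bH{\mathbf H}\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cA{\mathcal A}
\def\cN{\mathcal N}\def\cD{\mathcal D}\def\cZ{\mathcal Z}

\title{The inverse problem for the harmonic oscillator\\ with a square integrable perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the eigenvalues and norming constants of the operators $-\psi''+x^2\psi+q(x)\psi$ with real $q\in L^2$. The spectral mapping is a real-analytic isomorphism onto an explicit open convex set, on the half-line (Dirichlet or Robin condition) as well as on the line. The same holds for potentials with $\g$ derivatives and $\g$ moments in $L^2$, where $0\le\g\le1$, $\g\ne\frac12$. The case $\g=1$ is due to Chelkak, Kargaev and Korotyaev. We also describe the spectral measures of all partial waves of the three-dimensional oscillator with a radial perturbation $q\in L^2(\R_+)$.
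\end{abstract}

\section{Introduction}

Consider the operator $-\Delta+|{\bf x}|^2+q(|{\bf x}|)$ in $L^2(\R^3)$, where $q$ is real. Separation of variables leads to the operators
$$
T^{(l)}\psi=-\psi''+\frac{l(l+1)}{x^2}\,\psi+x^2\psi+q(x)\psi,\qquad l=0,1,2,\dots,
$$
in $L^2(\R_+)$. For $l=0$ one imposes $\psi(0)=0$, and we write $T_D=T^{(0)}$. The expression $-\psi''+x^2\psi+q\psi$ also defines the operator $T_b$ in $L^2(\R_+)$ with the condition $\psi'(0)=b\psi(0)$, $b\in\R$, and the operator $T$ in $L^2(\R)$. Our only assumption is
$$
q\in L^2(\R_+),\qquad\text{or }\ q\in L^2(\R)\ \text{ in the case of }T.
$$
All these operators are self-adjoint and bounded below, with simple discrete spectrum. The inverse problem asks: i) which sequences are spectra; ii) how to parametrize the potentials that share a spectrum.

McKean and Trubowitz \cite{MT} and Levitan \cite{L} studied smooth potentials isospectral to $q=0$. Uniqueness theorems for wide classes of perturbations are proved in \cite{CKK1}, \cite{ET}. Both questions were answered for the class $\{q:\ q',xq\in L^2\}$, by Chelkak, Kargaev and Korotyaev \cite{CKK} for $T$ and by Chelkak and Korotyaev \cite{CK}, \cite{CK1} for $T_D$ and $T_b$. The introduction of \cite{CK} records the case $q\in L^2$ as open, and we know of no later solution.

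Here we settle this case for $T_D$, $T_b$, $T$ and every $T^{(l)}$. For the first three operators we treat a scale of spaces which joins $L^2$ to the class of \cite{CKK}, \cite{CK}.

The difficulty lies in the nonlinear part of the spectral mapping. If $q',xq\in L^2$, the perturbation series near the $n$-th eigenvalue has the small parameter $n^{-1/2}$, and its quadratic term is evaluated in \cite{CKK} using the smoothness and decay of $q$. If $q\in L^2$, the parameter is only about $n^{-1/4}$. Its square is not even in $\ell^2$, whereas we need remainders that are square summable with the weight $n^{1/2}$. We therefore replace the series by an exact formula.

The proof has the following parts.

\noindent i) A Riccati equation expresses the whole nonlinear remainder as a double integral, in which the inner integral is oscillatory and linear in the potential. A maximal inequality bounds this inner integral in the mean over $n$. These two statements (Proposition \ref{Phase} and Lemma \ref{Max}) are the main new steps. Combining Pr\"ufer-type variables with maximal estimates is an idea from the theory of slowly decaying potentials; see Christ and Kiselev \cite{ChK}.

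\noindent ii) The linear part is analysed with the generating functions of \cite{CKK} and the even--odd splitting of \cite{CK}.

\noindent iii) Uniqueness and the Fredholm property give local invertibility, and Darboux transforms give surjectivity. This scheme goes back to P\"oschel and Trubowitz \cite{PT} and is also that of \cite{CKK}, \cite{CK}.

\section{Main results}

Throughout the paper
$$
0\le\g\le1,\qquad \vk=\tfrac14+\tfrac\g2,\qquad \l_n^0=2n+1 .
$$
Let $\bH^\g$ be the space of real functions $q$ in the Sobolev space $W_2^\g(\R)$ with $|x|^\g q\in L^2(\R)$. Let $\bH^\g_+$ be the space of their restrictions to $\R_+$. Thus $\bH^0_+=L^2(\R_+)$, and $\bH^1_+$ is the class of \cite{CK}. Denote by $\ell^2_\vk$ the space of real sequences with $\sum_{n\ge0}(1+n)^{2\vk}f_n^2<\infty$. Following \cite{CKK}, where $\g=1$, put
$$
\cH^\g=\Bigl\{h:\ \sqrt{1-z}\sum_{n\ge0}h_nz^n=\sum_{n\ge0}f_nz^n,\ \ f\in\ell^2_\vk\Bigr\},\qquad \|h\|_{\cH^\g}=\|f\|_{\ell^2_\vk}.
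$$
For $\g>\frac12$ let $\cH_0^\g$ be the subspace given by $\sum f_n=0$. For $\g<\frac12$ let $\cH^\g_0=\cH^\g$. The ordering of eigenvalues leads to the open convex sets
$$
\cS^\g_+=\{h\in\cH^\g:\ h_n-h_{n+1}<4,\ n\ge0\},\qquad \cS^\g=\{h\in\cH^\g:\ h_n-h_{n+1}<2,\ n\ge0\}.
$$

For $q\in L^2(\R_+)$ the equation
\begin{equation}\label{Eq}
-\psi''+x^2\psi+q(x)\psi=\l\psi
\end{equation}
has a unique solution $\psi_+(x,\l,q)\sim(\sqrt2x)^{(\l-1)/2}e^{-x^2/2}$, $x\to+\infty$. We write $\psi^0_+$ if $q=0$. As in \cite{CK}, the eigenvalues $\l_n=\l_n^0+\mu_n$ of $T_D$ are labelled by odd $n$, and those of $T_b$ by even $n$. The norming constants are
$$
s_n=-\log|\psi_+'(0,\l_n,q)|\quad(n\text{ odd}),\qquad s_n=-\log|\psi_+(0,\l_n,q)|\quad(n\text{ even}).
$$
Let $s_n^0$ and $\alpha_n$ be the value and the $\l$-derivative at $\l_n^0$ of $-\log|(\psi^0_+)'(0,\l)|$ for odd $n$, and of $-\log|\psi_+^0(0,\l)|$ for even $n$. Put $\widetilde s_n=s_n-s_n^0-\alpha_n\mu_n$ and
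$$
r_{2n+1}=\widetilde s_{2n+1}-\frac12\sum_{m\ge0}\frac{\mu_{2m+1}}{2(n-m)+1},\qquad
r_{2n}=\widetilde s_{2n}-\frac12\sum_{m\ge0}\frac{\mu_{2m}}{2(n-m)-1}.
$$
These are the modified norming constants of \cite{CK}, except that we have not subtracted the terms containing $q(0)$. A real-analytic isomorphism is a bijection which is real-analytic together with its inverse.

\begin{theorem}\label{ThD}
(i) Let $0\le\g<\frac12$. Then $q\mapsto(\{\mu_{2n+1}\},\{r_{2n+1}\})$ is a real-analytic isomorphism of $\bH_+^\g$ onto $\cS_+^\g\times\ell^2_\vk$. In particular, it is a real-analytic isomorphism
$$
L^2(\R_+)\longrightarrow \cS^0_+\times\ell^2_{1/4}.
$$
(ii) Let $\frac12<\g\le1$. Then $q\mapsto\bigl(\{\mu_{2n+1}\},\,q(0),\,\{r_{2n+1}-\frac{q(0)}{4(2n+1)}\}\bigr)$ is a real-analytic isomorphism of $\bH^\g_+$ onto $\cS^\g_+\times\R\times\ell^2_\vk$.
\end{theorem}

\begin{theorem}\label{ThR}
(i) Let $0\le\g<\frac12$. Then $(q,b)\mapsto(\{\mu_{2n}\},\{r_{2n}\})$ is a real-analytic isomorphism of $\bH_+^\g\times\R$ onto $\cS_+^\g\times\ell^2_\vk$.

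\noindent(ii) Let $\frac12<\g\le1$. Then $(q,b)\mapsto\bigl(\{\mu_{2n}\},\,q(0)-2b^2,\,\{r_{2n}+\frac{q(0)-2b^2}{4(2n-1)}\}\bigr)$ is a real-analytic isomorphism of $\bH^\g_+\times\R$ onto $\cS^\g_+\times\R\times\ell^2_\vk$.
\end{theorem}

For the operator $T$ with eigenvalues $\l_n^0+\mu_n$ and eigenfunctions $\psi_n$, $n\ge0$, put
$$
t_n=\lim_{x\to+\infty}\log|\psi_n(x)/\psi_n(-x)|.
$$

\begin{theorem}\label{ThL}
Let $\g\ne\frac12$. Then $q\mapsto(\{\mu_n\},\{t_n\})$ is a real-analytic isomorphism of $\bH^\g$ onto $\cS^\g\times\cH_0^\g$. In particular, it maps $L^2(\R)$ isomorphically onto $\cS^0\times\cH^0$.
\end{theorem}

\begin{remark}
i) For $\g=1$ these are Theorems 2.3 and 2.4 of \cite{CK} and the characterization of \cite{CKK}. We do not treat $\g=\frac12$, where $q(0)$ is undefined although $\{\frac1{2n+1}\}\notin\ell^2_\vk$.

\noindent ii) Reflection of $q$ changes the sign of $t_n$, so $q$ is even if and only if all $t_n$ vanish. With Lemma \ref{Spaces}(iii), this solves the problem of two spectra. Numbers $\l_0<\l_1<\dots$ are alternately the Neumann and Dirichlet eigenvalues of a (unique) $q\in L^2(\R_+)$ if and only if $\{\mu_{2n+1}\}\in\cH^0$ and $\{\mu_{2n}-\mu_{2n+1}\}\in\ell^2_{1/4}$.
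\end{remark}

The answer is simplest in terms of the spectral measure, which is the form used in \cite{CK1} for $l=0$, $\g=1$. Write the eigenvalues of $T^{(l)}$ as $\l_n^{(l)}=4n+2l+3+\mu^{(l)}_n$, $n\ge0$. Normalize the eigenfunctions by $\vp_n(x)\sim x^{l+1}$, $x\to0$, and put $\nu_n^{(l)}(q)=\log\|\vp_n\|^{-2}$.

\begin{theorem}\label{ThM}
For each integer $l\ge0$ the mapping $q\mapsto\bigl(\{\mu_n^{(l)}\},\{\nu_n^{(l)}(q)-\nu_n^{(l)}(0)\}\bigr)$ is a bijection of $L^2(\R_+)$ onto $\cS^0_+\times\ell^2_{1/4}$. For $l=0$ it is a real-analytic isomorphism.
\end{theorem}

Section 3 gives the asymptotics of the spectral data and analyses their linear terms. Theorems \ref{ThD}--\ref{ThL} are proved together in Section 4, and Theorem \ref{ThM} in Section 5. The Appendix contains the estimates of solutions and the maximal inequality.

\section{Preliminaries and asymptotics of spectral data}

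We write $\{f,g\}=fg'-f'g$ and $(f,g)=\int_0^\infty fg\,dx$, without complex conjugation. Let $\psi_k^0$ be the Hermite functions, normalized in $L^2(\R)$, and let $\widetilde\psi_k(x)=2^{1/4}\psi^0_k(\sqrt2x)$. It is standard that
$$
\|q\|_\g^2=\sum_{k\ge0}(1+k)^\g\Bigl|\int_\R q\widetilde\psi_k\,dx\Bigr|^2
$$
is an equivalent norm on $\bH^\g$. Even extension identifies $\bH_+^\g$ with the even part of $\bH^\g$.

We treat three problems at once. Each has a parameter $\xi$ in a space $X^\g$ and a distinguished solution $\vp$ of \eqref{Eq}.
\begin{itemize}
\item[(D)] $\xi=q\in\bH_+^\g$; \ $\vp(0)=0$, $\vp'(0)=1$; \ $n$ is odd.
\item[(R)] $\xi=(q,b)\in\bH^\g_+\times\R$; \ $\vp(0)=1$, $\vp'(0)=b$; \ $n$ is even.
\item[(L)] $\xi=q\in\bH^\g$; \ $\vp(-x)=\psi_+(x,\l,q_-)$ for $x\ge0$, where $q_\pm(x)=q(\pm x)$; \ $n\ge0$.
\end{itemize}
In case (L) put $s_n=\widetilde s_n=t_n$. For real $\xi$ the zeros of $w(\l)=\{\vp,\psi_+\}$ are simple and are the eigenvalues. In all cases
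\begin{equation}\label{Prop}
\vp(\cdot,\l_n)=\pm e^{s_n}\psi_+(\cdot,\l_n),
\end{equation}
where, by the oscillation theorem, the sign does not depend on $\xi$.

Let $c_n=c(\l_n^0)$ and $\omega_n=\omega(\l_n^0)$; see \eqref{Zero}. Define solutions $e_n^\pm$ of the unperturbed equation with $\l=\l_n^0$ by
$$
e_n^\pm(0)=(\mp i)^n\omega_n^{-1/2},\qquad (e_n^\pm)'(0)=\pm i(\mp i)^n\omega_n^{1/2}.
$$
Then $e_n^\pm=u_n\pm iv_n$. Here $u_n=\psi^0_+(\cdot,\l_n^0)/c_n=\sqrt{\pi/2}\,\psi_n^0$, and $v_n$ is the real solution of opposite parity with $\{u_n,v_n\}=1$. Put
$$
h_n(q)=\tfrac4\pi\,(q,u_n^2),\qquad g_n(q)=-(q,u_nv_n),
$$
$$
\vk'=\min(\vk,\tfrac12),\qquad \ve_n=n^{-\vk'}\log n,\qquad \delta=\tfrac1{16}.
$$

\begin{proposition}\label{Phase}
Let $B$ be a ball in the complexification of $\bH^\g_+$. For $n\ge n_0(B)$ there are functions $a_n(\mu,q)$, $\theta_n(\mu,q)$, holomorphic in $|\mu|<2\ve_n$, $q\in B$, such that
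\begin{equation}\label{AP}
\begin{aligned}
\psi_+(0,\l_n^0+\mu,q)&=c_n\omega_n^{-1/2}e^{a_n}\cos(\tfrac{\pi n}2+\theta_n),\\
\psi'_+(0,\l_n^0+\mu,q)&=c_n\omega_n^{1/2}e^{a_n}\sin(\tfrac{\pi n}2+\theta_n),
\end{aligned}
\end{equation}
and
$$
|a_n+\alpha_n\mu+g_n(q)|+|\theta_n-\tfrac\pi4(\mu-h_n(q))|\le\eta_n(q).
$$
Here $\eta_n(q)=o(\ve_n)$ and $\|\{\eta_n(q)\}_{n\ge n_0}\|_{\ell^2_{\vk+\delta}}=O(1)$, uniformly on $B$.
\end{proposition}

\begin{proof}
Fix a large $n$ and put $u=u_n$, $e=e_n^+$, $p=q-\mu$. We use the functions $\rho,\sigma$ (at $\l=\l_n^0$), the point $x_n$ and the seminorms $M_n,D_n$ from the Appendix. By \eqref{UE}, \eqref{Beta} and \eqref{Schur},
\begin{equation}\label{Small}
|u|\le\frac{C\exp(-\sigma)}{\rho},\qquad |e|\le\frac{C\exp\sigma}{\rho},\qquad
\int_x^\infty\frac{|p|\exp(-2\sigma)}{\rho^2}\,dt\le C\ve_n\exp(-2\sigma(x)).
\end{equation}
Hence the right-hand side of the Riccati equation
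\begin{equation}\label{Ric}
W(x)=-\int_x^\infty pY^2\,dt,\qquad Y=u-iWe,
\end{equation}
is a contraction of the unit ball of the norm $\sup|W|\exp(2\sigma)$. Its fixed point satisfies $|Y|\le C\rho^{-1}\exp(-\sigma)$ and $W\exp(2\sigma)\to0$ as $x\to\infty$. For fixed $n$ and large $x$ we have $u\asymp\rho^{-1}\exp(-\sigma)$. Therefore $Y/u\to1$.

Put $Z(x)=\exp\bigl(i\int_0^xpeY\,dt\bigr)$ and $y=ZY$. Using $W'=pY^2$ and $\{u,e\}=i$, we find
$$
y'=Z(u'-iWe'),\qquad y''=(x^2-\l_n^0+p)y,\qquad \{y,e\}=iZ.
$$
The function $Z$ grows at most like a power of $x$, so $y$ decays. Thus $\psi_+(\cdot,\l_n^0+\mu,q)=\cZ^+(q)\,y$, where
\begin{equation}\label{Zpm}
\cZ^\pm(q)=\mp i\{\psi_+,e_n^\pm\}(0)=(\mp i)^n\bigl(\omega_n^{1/2}\psi_+(0)\pm i\omega_n^{-1/2}\psi_+'(0)\bigr).
\end{equation}
We have $\log Z(x)=i\int_0^xpue+\int_0^xpe^2W$. By \eqref{Ric} and Fubini's theorem,
$$
Q(p):=-\int_0^\infty pe^2W\,dx=\int_0^\infty p(t)Y^2(t)\Bigl(\int_0^tpe^2\,dx\Bigr)dt .
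$$
Split the inner integral at $x_n$. By \eqref{Small}, the part $x\le x_n$ contributes at most $C\ve_nM_n(p)$. The remaining part is at most
$$
C\iint_{x_n<x<t}\frac{|p(x)p(t)|}{\rho^2(x)\rho^2(t)}\exp\bigl(2\sigma(x)-2\sigma(t)\bigr)\,dx\,dt\le CD_n(p)^2 .
$$
Here we bounded the fraction by $|p(x)|^2\rho^{-6}(x)\rho^2(t)+|p(t)|^2\rho^{-6}(t)\rho^2(x)$ and applied \eqref{Schur}. This also proves the absolute convergence needed for Fubini's theorem.

Repeat the construction with $q=0$ and the same $\mu$. The ratio of the two solutions $\psi_+$ tends to $1$ at infinity, and so does the ratio of the two functions $Y$. This gives the exact formula
\begin{equation}\label{Exact}
\cZ^+(q)=\cZ^+(0)\exp\bigl(-i(q,ue)+Q(q-\mu)-Q(-\mu)\bigr).
\end{equation}
Here $-i(q,ue)=-g_n-\frac{i\pi}4h_n$. Replacing $i,e_n^+$ by $-i,e_n^-$ gives the analogous formula for $\cZ^-$. From \eqref{Zero} and Stirling's formula,
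$$
\cZ^\pm(0)=c_n\exp\bigl(-\alpha_n\mu\pm\tfrac{i\pi}4\mu+O(\ve_n/n)\bigr).
$$
Define $a_n\pm i\theta_n$ as the principal logarithms of $\cZ^\pm(q)/c_n$, which are close to $1$. These functions are holomorphic, and \eqref{Zpm} becomes \eqref{AP}. By Lemma \ref{Max}(i), the required bound holds with
$$
\eta_n(q)=C\ve_n\bigl(M_n(q)+D_n(q)+\ve_nn^{-1/3}\bigr).
$$
Lemma \ref{Max}(ii) shows that $\eta_n=o(\ve_n)$ and
$$
\Bigl(\sum_{N\le n<2N}\eta_n^2\Bigr)^{1/2}\le C\bigl(N^{-\vk'-\frac1{12}-\frac\g4}+N^{-2\vk'+\frac16}\bigr)\log^2N\le CN^{-\vk-\frac1{12}}\log^2N,
$$
because $\vk'+\frac\g4\ge\vk$ and $2\vk'-\vk\ge\frac14$. Since $\delta<\frac1{12}$, summation over $N=2^j$ completes the proof.
\end{proof}

\begin{theorem}\label{Asym}
Each $\xi\in X^\g$ is the centre of a complex ball $U$ on which all $\l_n$, $s_n$ extend holomorphically, \eqref{Prop} holds, and the $\l_n$ are the only zeros of $w$ and are simple. Up to remainders bounded in $\ell^2_{\vk+\delta}$ uniformly on $U$, we have
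$$
\begin{array}{lll}
{\rm(D)}&\mu_n=h_n(q),&\widetilde s_n=g_n(q);\\[3pt]
{\rm(R)}&\mu_n=h_n(q)+4b/(\pi\omega_n),\qquad&\widetilde s_n=g_n(q)+b^2/(2\omega_n^2);\\[3pt]
{\rm(L)}&\mu_n=\frac12h_n(q_++q_-),&\widetilde s_n=g_n(q_+-q_-).
\end{array}
$$
\end{theorem}

\begin{proof}
Let $w^0$ correspond to $\xi=0$. By Lemma \ref{Pert}(ii) and Rouch\'e's theorem, $w$ and $w^0$ have equally many zeros in $|\l|<2k$ for all large $k$, uniformly on $U$. So for each large $n$ of the relevant parity there is exactly one zero in $2n<|\l|<2n+2$. The finitely many other zeros remain simple if $U$ is small. Hence all zeros are holomorphic on $U$. So are the nonvanishing factors in \eqref{Prop} and their logarithms.

By \eqref{AP}, $\l_n^0+\mu$ is a zero of $w$ if, respectively,
$$
\theta_n(\mu,q)=0,\qquad \theta_n(\mu,q)=\arctan(b/\omega_n),\qquad \theta_n(\mu,q_+)+\theta_n(\mu,q_-)=0 .
$$
The quantities $h_n$ (by \eqref{Beta}), $\eta_n$ and $b/\omega_n$ are $o(\ve_n)$. By Rouch\'e's theorem each equation has a root in $|\mu|<\ve_n$, which must be $\mu_n$. At this root \eqref{AP} gives, respectively,
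$$
s_n=s_n^0-a_n,\qquad s_n=s_n^0-a_n+\tfrac12\log(1+b^2\omega_n^{-2}),\qquad s_n=a_n(\mu_n,q_-)-a_n(\mu_n,q_+).
$$
It remains to apply Proposition \ref{Phase} and to note that $\{\omega_n^{-3}\}\in\ell^2_{\vk+\delta}$.
\end{proof}

We turn to the linear terms. Sequences are identified with their generating functions. Let
$$
E_k=\frac{(2k)!}{2^{2k}(k!)^2}\asymp(1+k)^{-1/2},\qquad \sum_{k\ge0} E_kz^k=(1-z)^{-1/2}.
$$
For a sequence $h$ put $h_N=\{h_{2n}\}$, $h_D=\{h_{2n+1}\}$ and $\Delta=h_N-h_D$.

\begin{lemma}\label{Spaces}
(i) Multiplication by $\sqrt{1\pm z}$ is bounded in $\ell^2_\vk$. In particular, $\ell^2_\vk$ embeds continuously in $\cH^\g$, and in $\cH_0^\g$ if $\g\ne\frac12$.

\noindent(ii) We have $|h_n|\le C\|h\|_{\cH^0}(1+n)^{-1/5}$. Finite sequences are dense in $\cH^0$.

\noindent(iii) Both $h\mapsto(h_D,\Delta)$ and $h\mapsto(h_N,\Delta)$ are isomorphisms of $\cH^\g$ onto $\cH^\g\times\ell^2_\vk$.
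\end{lemma}

\begin{proof}
(i) It suffices to bound the matrix $(1+n)^\vk(1+k)^{-\vk}(1+n-k)^{-3/2}$, $k\le n$, in $\ell^2$. Its part $k\ge n/2$ is dominated by a summable convolution kernel. Its part $k<n/2$ is Hilbert--Schmidt.

(ii) The bound follows from $h_n=\sum_{k\le n}E_{n-k}f_k$ and the Cauchy--Schwarz inequality. By (i), the closure of the finite sequences contains every $h$ for which $f$ is a polynomial with $f(1)=0$. Such $f$ are dense in $\ell^2_{1/4}$, since the functional $f\mapsto f(1)$ is unbounded there.

(iii) We use the identities from \cite[Lemma 3.5]{CK}. For $f=\sqrt{1-z}\,h$ and $f_D=\sqrt{1-z}\,h_D$ they read
\begin{gather*}
f(z)=\sqrt{1+z}\,f_D(z^2)+\sqrt{1-z}\,\Delta(z^2),\\
2zf_D(z^2)=\sqrt{1+z}\,f(z)-\sqrt{1-z}\,f(-z),\\
2z\Delta(z^2)=\sqrt{1+z}\,f(-z)-\sqrt{1-z}\,f(z).
\end{gather*}
Now apply (i) and $h_N=h_D+\Delta$.
\end{proof}

In the rest of this section and in Section 4, $\g\ne\frac12$. Put
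$$
\cN^\g=\ell^2_\vk\quad(\g<\tfrac12),\qquad \cN^\g=\ell^2_\vk\oplus\R\bigl\{\tfrac1{2n+1}\bigr\}\quad(\g>\tfrac12).
$$
Let $\cA$ and $\cA_-=-\cA^{\top}$ be the matrices with entries $\frac1{2(n-m)+1}$ and $\frac1{2(n-m)-1}$, $n,m\ge0$. By the classical weighted inequality for the discrete Hilbert transform, they are bounded in $\ell^2_t$ for $|t|<\frac12$. Let ${\bf e}_0=(1,0,0,\dots)$.

\begin{lemma}\label{Toep}
The operator $\cA:\ell^2_\vk\to\cN^\g$ is an isomorphism, and
\begin{equation}\label{Inv}
(\cA^{-1})_{mn}=\frac2\pi\,\frac{(2n+1)E_nE_m}{2(n-m)+1}.
\end{equation}
For $\g>\frac12$ the coefficient of $\{\frac1{2n+1}\}$ in $\cA d$ equals $\sum d_m$.
\end{lemma}

\begin{proof}
The systems $\{(-1)^n\sqrt2\,\psi^0_{2n+1}\}$ and $\{(-1)^m\sqrt2\,\psi^0_{2m}\}$ are orthonormal bases of $L^2(\R_+)$. The Wronskian identity gives their transition matrix (see the proof of \cite[Lemma 4.1]{CK}). It equals
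$$
\sqrt{2/\pi}\;P_1^{1/2}\cA P_0^{1/2},\qquad P_0={\rm diag}\,E_n,\quad P_1={\rm diag}\,(2n+1)E_n .
$$
This matrix is orthogonal. Hence $\cA$ is an isomorphism of $\ell^2_{1/4}$ with inverse $\frac2\pi P_0\cA^\top P_1$, which is \eqref{Inv}. The inverse is bounded in $\ell^2_\vk$ because $|\vk-\frac12|<\frac12$. This settles the case $\g<\frac12$. For $\g>\frac12$ we have
$$
(\cA d)_n-\frac{\sum_m d_m}{2n+1}=\frac1{2n+1}\sum_m\frac{2m\,d_m}{2(n-m)+1},
$$
and the right-hand side is a bounded operator in $\ell^2_\vk$ because $|\vk-1|<\frac12$. Finally, $\cA{\bf e}_0=\{\frac1{2n+1}\}$.
\end{proof}

Since $\cA_-$ is $\cA$ composed with the right shift, it also maps $\ell^2_\vk$ boundedly into $\cN^\g$. Put $Y^\g=\cH^\g\times\cN^\g$ in cases (D), (R), and $Y^\g=\cH^\g\times\cH^\g_0$ in case (L). Let
$$
\Psi(\xi)=(\{\mu_{2n+1}\},\{r_{2n+1}\}),\qquad(\{\mu_{2n}\},\{r_{2n}\}),\qquad(\{\mu_n\},\{t_n\}),
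$$
respectively. Let $\Psi_0$ be obtained from $\Psi$ by keeping only the terms of Theorem \ref{Asym} that are linear in $\xi$.

\begin{proposition}\label{Lin}
The operator $\Psi_0:X^\g\to Y^\g$ is an isomorphism.
\end{proposition}

\begin{proof}
We use the following identities from \cite[Propositions 1.2, 2.9]{CKK}, in the form of \cite[Proposition 3.2]{CK}. They extend to $q\in L^2(\R_+)$ by continuity:
\begin{gather}
\sqrt{1-z}\sum_{n\ge0}h_n(q)z^n=\frac2{(2\pi)^{1/4}}\sum_{k\ge0}\sqrt{E_k}\,(q,\widetilde\psi_{2k})z^k,\label{GenH}\\
g_n(q)=\sum_{k\ge n}E_{k-n}G_k,\qquad G_k=-\frac{(2\pi)^{1/4}}2\frac{(q,\widetilde\psi_{2k+1})}{\sqrt{(2k+1)E_k}}.\label{GenG}
\end{gather}
By \eqref{GenH}, $q\mapsto h(q)$ is an isomorphism of $\bH^\g_+$ onto $\cH^\g$.

The product $u_nv_n$ is the diagonal of the unperturbed Green function at $\l_n^0$, for the Neumann problem if $n$ is odd and for the Dirichlet problem if $n$ is even. Its eigenfunction expansion is
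$$
u_nv_n=\frac2\pi\sum_{m-n\ {\rm odd}}\frac{u_m^2}{m-n}.
$$
This series converges in $L^2$ by \eqref{UE} and \eqref{Beta}. Therefore $g_D=\frac12\cA h_N$ and $g_N=\frac12\cA_-h_D$.

(D) We obtain $\Psi_0q=(h_D,\frac12\cA\Delta)$. Apply Lemmas \ref{Spaces}(iii) and \ref{Toep}.

(R) We have $\omega_{2n}=2/(\sqrt\pi E_n)$ and $E\in\cH^\g$. The identity $\cA^{-1}\cA{\bf e}_0={\bf e}_0$ means that $\cA_-E=-\frac\pi2{\bf e}_0$. Thus
$$
\Psi_0(q,b)=\bigl(h_N+\tfrac{2}{\sqrt\pi}\,bE,\ -\tfrac12\cA_-\Delta+\tfrac{\sqrt\pi}2\,b\,{\bf e}_0\bigr).
$$
Since $(\cA_-\Delta)_{n+1}=(\cA\Delta)_n$, the second component is an isomorphism from the space $\ell^2_\vk\times\R$ of pairs $(\Delta,b)$ onto $\cN^\g$. Apply Lemma \ref{Spaces}(iii).

(L) The even part of $q$ is handled by \eqref{GenH}. The mapping $q\mapsto G$ is an isomorphism of the odd part of $\bH^\g$ onto $\ell^2_\vk$. By \eqref{GenG}, $\sqrt{1-z}\,g=KG$, where
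$$
K_{mn}=\sum_{j=0}^{\min(m,n)}\frac{E_{m-j}E_{n-j}}{1-2(m-j)}=\frac{(2n+1)E_nE_m}{2(n-m)+1}.
$$
Indeed, the two expressions agree if $mn=0$, and both satisfy $K_{mn}-K_{m-1,n-1}=E_mE_n/(1-2m)$. So $K=\frac\pi2\cA^{-1}$. By Lemma \ref{Toep}, $G\mapsto g$ is an isomorphism of $\ell^2_\vk$ onto $\cH_0^\g$.
\end{proof}

\section{Inverse problem for the operators $T_D$, $T_b$ and $T$}

Let $\Omega^\g\subset Y^\g$ consist of the pairs whose first component lies in $\cS_+^\g$ (in $\cS^\g$ for (L)). We show in four steps that $\Psi:X^\g\to\Omega^\g$ is a real-analytic isomorphism.

\medskip\noindent{\bf 1. Uniqueness.} The argument is the usual one \cite{PT}, \cite{CKK1}, but we need it for complex parameters too. Let $\Psi(\xi)=\Psi(\widetilde\xi)$, where $\xi,\widetilde\xi$ are both real, or both lie in one ball $U$ from Theorem \ref{Asym}. Then they have the same $\l_n$ and $s_n$. By \eqref{Prop}, for fixed $x\ge0$ the function
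$$
\bigl(\vp\widetilde\psi_+-\widetilde\vp\psi_+\bigr)(x,\l)\big/w(\l)
$$
is entire. By Lemma \ref{Pert}(ii) it tends to zero on the circles $|\l|=2k$, so it vanishes identically.

Fix $\l$ with $w(\l)\ne0$. Differentiating $\vp/\psi_+=\widetilde\vp/\widetilde\psi_+$ in $x$, we see that $\widetilde\psi_+^{\,2}/\psi_+^2$ is constant. Hence $q=\widetilde q$ on $\R_+$. Then $\psi_+=\widetilde\psi_+$ and $\vp=\widetilde\vp$, which gives $b=\widetilde b$ in case (R). In case (L), apply the same argument to the reflected potentials.

\medskip\noindent{\bf 2. Analyticity.} Let $R(\xi)$ be the pair of remainders in Theorem \ref{Asym}. The mapping $R$ from $U$ to the complexification of $\ell^2_{\vk+\delta}\times\ell^2_{\vk+\delta}$ is bounded and has holomorphic coordinates. Hence it is holomorphic. We have
\begin{equation}\label{Dec}
\Psi(\xi)=\Psi_0\xi+JR(\xi)+\bigl(0,\{\tfrac12b^2\omega_{2n}^{-2}\}\bigr),
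\end{equation}
where $J(y,z)$ equals $(y,z-\frac12\cA y)$, $(y,z-\frac12\cA_-y)$, $(y,z)$ in the three cases. The last term occurs only in case (R). It lies in every $Y^\g$, since $\omega_{2n}^{-2}=\frac1{2(2n+1)}+O(n^{-2})$. The operator $J:\ell^2_\vk\times\ell^2_\vk\to Y^\g$ is bounded by Lemmas \ref{Spaces} and \ref{Toep}. Thus $\Psi:X^\g\to\Omega^\g$ is real-analytic.

\medskip\noindent{\bf 3. Local isomorphism.} The embedding $\ell^2_{\vk+\delta}\subset\ell^2_\vk$ is compact. By \eqref{Dec} and Proposition \ref{Lin}, $d_\xi\Psi$ is a Fredholm operator of index zero. We work in the complexified spaces. Let $k=\dim\ker d_\xi\Psi$, and let $P$ be a projection onto the range of $d_\xi\Psi$.

By the implicit function theorem, the set $\{P\Psi=P\Psi(\xi)\}$ is a complex manifold of dimension $k$ near $\xi$. By Step 1, $(I-P)\Psi$ maps this manifold injectively into a space of dimension $k$. Its differential at $\xi$ is zero. But an injective holomorphic mapping from an open subset of $\C^k$, $k\ge1$, to $\C^k$ has nonvanishing Jacobian \cite[Ch.~I]{R}. Hence $k=0$, and the inverse function theorem applies.

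\medskip\noindent{\bf 4. Surjectivity.} We first check that the Darboux transform (see \cite{D}) preserves $L^2$.

\begin{lemma}\label{Darb}
Let $q\in L^2(\R_+)$ be real, and let $f$ be a solution of \eqref{Eq} with $\l=\l_*\in\R$, positive on $[0,\infty)$. Put $m=f'/f$ and $\cD y=y'-my$. Let $\tau=1$ if $f$ is a multiple of $\psi_+$, and $\tau=-1$ otherwise. Then
$$
\widehat q=q-2(m'+\tau)\in L^2(\R_+),
$$
and $\cD$ maps solutions for $(q,\l)$ to solutions for $(\widehat q,\l-2\tau)$. Moreover,
\begin{gather}
(\cD y)'=(\l_*-\l)y-m\cD y,\qquad \{\cD y_1,\cD y_2\}=(\l-\l_*)\{y_1,y_2\},\label{DId}\\
\cD\psi_+(\cdot,\l,q)=\psi_+(\cdot,\l-2\tau,\widehat q)\cdot\begin{cases}(\l-\l_*)/\sqrt2,&\tau=1,\\ -\sqrt2,&\tau=-1.\end{cases}\label{DPsi}
\end{gather}
\end{lemma}

\begin{proof}
The mapping property of $\cD$ and \eqref{DId} follow from $m'+m^2=x^2+q-\l_*$. This equation also shows that $m'$ is locally in $L^2$. By Lemma \ref{Pert}(i), $m\sim-\tau x$ at infinity. Put
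$$
m_0=-\tau x+\frac{\tau\l_*-1}{2x},\qquad z=m-m_0 .
$$
On a half-line $[x_0,\infty)$ we have $z'+(m+m_0)z=F$, where $F=q+O(x^{-2})\in L^2$ and $x\le-\tau(m+m_0)\le3x$. Solve this equation from $x_0$ if $\tau=-1$. If $\tau=1$, solve it from infinity, using $z=o(x)$. In both cases
$$
x|z(x)|\le Cxe^{-x^2/2}+\int_{x_0}^\infty xe^{-|x^2-t^2|/2}|F(t)|\,dt .
$$
The kernel has bounded integrals in each variable. So $xz\in L^2$ by the Schur test, and then $z'\in L^2$ by the equation. Thus $\widehat q\in L^2$.

To obtain \eqref{DPsi}, compare the asymptotics at infinity. If $\tau=-1$, then $\cD\psi_+\sim-2x\psi_+$. If $\tau=1$, then $\cD\psi_+=(\l-\l_*)f^{-1}\int_x^\infty f\psi_+\,dt$, and $f^{-1}\int_x^\infty f\psi_+\,dt\sim\psi_+/(2x)$.
\end{proof}

By a \emph{list} we mean a sequence of real pairs $(\l,s)$ with strictly increasing $\l$. A list is \emph{realized} in a given problem if it equals $\{(\l_n,s_n)\}$ for some $\xi\in X^0$.

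\begin{lemma}\label{Finite}
A list which differs from a realized list only in its first $k$ entries is realized.
\end{lemma}

\begin{proof}
By \eqref{DId}, in case (D) the function $\cD\vp$ is the distinguished solution of problem (R) for $(\widehat q,-m(0))$. In case (R), if $m(0)=b$, then $\cD\vp/(\l_*-\l)$ is the distinguished solution of problem (D) for $\widehat q$. Together with \eqref{Prop} and \eqref{DPsi}, this gives four operations:
$$
\begin{array}{llll}
&\text{problems}&f&\text{image of }(\l,s)\\[2pt]
{\rm I}&{\rm(D)}\to{\rm(R)}&\psi_+(\cdot,\l_*)&(\l-2,\ s+\log\frac{\l-\l_*}{\sqrt2})\\[3pt]
{\rm II}&{\rm(R)}\to{\rm(D)}&\vp(\cdot,\l_*)&(\l+2,\ s-\log\frac{\l-\l_*}{\sqrt2})\\[3pt]
{\rm III}&{\rm(R)}\to{\rm(D)}&\text{the ground state}&(\l-2,\ s-\log\sqrt2)\\[3pt]
{\rm IV}&{\rm(D)}\to{\rm(R)}&(\psi_++t\vp)(\cdot,\l_*),\ t>0\quad&(\l+2,\ s+\log\sqrt2)
\end{array}
$$
In I, II and IV the number $\l_*$ is any point below the spectrum, so $f>0$ by Sturm's theory. In III it is the lowest eigenvalue.

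By \eqref{DId}, the new Wronskian at $\l-2\tau$ is a constant multiple of $w(\l)$ in I and II, of $w(\l)/(\l-\l_*)$ in III, and of $(\l-\l_*)w(\l)$ in IV. So I and II neither add nor delete entries, III deletes the first entry, and IV adds a new first entry. Since $\cD f=0$, this new entry is $(\l_*+2,\log(\sqrt2/t))$. Operations III and IV also act from (L) to (L): apply Lemma \ref{Darb} at both ends. The formulas are the same with $\sqrt2$ replaced by $1$.

We use induction on $k$, the case $k=0$ being trivial. In problem (R) or (L), apply the rule III to both lists. The resulting lists differ only in the first $k-1$ entries, so both are realized. Operation IV with suitable $\l_*$ and $t$ then produces the required list. In problem (D), apply the rule I to both lists, with one $\l_*$ below both. Then use the statement just proved for (R), and return by II with $\l_*-2$ in place of $\l_*$.
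\end{proof}

Let $y\in\Omega^0$. By Lemma \ref{Spaces}(ii) and Lemma \ref{Toep}, the vectors $Jz$, where $z$ is a pair of finite sequences, are dense in $Y^0$. By Step 3, $\Psi(X^0)$ contains a neighbourhood of $0$. Hence $y-Jz\in\Psi(X^0)$ for some such $z$. The lists corresponding to $y$ and $y-Jz$ differ in finitely many entries. By Lemma \ref{Finite}, $y=\Psi(\xi)$ for some $\xi\in X^0$.

Suppose in addition that $y\in\Omega^\g$, and that $\xi\in X^{\g_1}$ for some $\g_1<\g$. Let $\g_1<\g_2\le\min(\g,\g_1+2\delta)$, $\g_2\ne\frac12$. Theorem \ref{Asym} and \eqref{Dec} give $\Psi_0\xi\in Y^{\g_2}$. Since $\Psi_0$ is injective on $X^0$ and maps $X^{\g_2}$ onto $Y^{\g_2}$, we get $\xi\in X^{\g_2}$. After finitely many such steps, $\xi\in X^\g$. So $\Psi$ is onto $\Omega^\g$.

\begin{proof}[\bf Proof of Theorems \ref{ThD}--\ref{ThL}]
Steps 1--4 prove Theorems \ref{ThD}(i), \ref{ThR}(i) and \ref{ThL}. For $\g>\frac12$ it remains to identify the coefficient of $\{\frac1{2n+1}\}$ in the second component of $\Psi(\xi)$. For $q\in\bH^1_+$, Theorems 2.3(i) and 2.4(i) of \cite{CK} state that
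$$
\Bigl\{r_{2n+1}-\frac{q(0)}{4(2n+1)}\Bigr\}\in\ell^2_{3/4},\qquad\Bigl\{r_{2n}+\frac{q(0)-2b^2}{4(2n-1)}\Bigr\}\in\ell^2_{3/4}.
$$
So on $X^1$ the coefficient equals $\frac14q(0)$ in case (D) and $-\frac14(q(0)-2b^2)$ in case (R). These equalities extend to $X^\g$, because both sides are continuous there and $X^1$ is dense.
\end{proof}

\section{Spectral measures and higher angular momenta}

\begin{proof}[\bf Proof of Theorem \ref{ThM} for $l=0$]
Put $y_n=\mu_{2n+1}$ for $n\ge0$ and $y_n=0$ for $n<0$. We have
\begin{equation}\label{Prod}
w(\l)=w^0(\l)\prod_{m\ge0}\Bigl(1-\frac{y_m}{\l-\l^0_{2m+1}}\Bigr).
\end{equation}
Indeed, the ratio of the two sides is entire. It tends to $1$ on the circles $|\l|=2k$ by Lemmas \ref{Spaces}(ii) and \ref{Pert}(ii). The standard identity $\|\vp(\cdot,\l_{2n+1})\|^2=e^{s_{2n+1}}|\dot w(\l_{2n+1})|$, where $\dot w=\partial_\l w$, now shows that
$$
\nu^{(0)}_n(q)-\nu^{(0)}_n(0)=-r_{2n+1}+\Gamma_n(y),
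$$
with each $\Gamma_n$ a real-analytic function on $\cS^0_+$. By Theorem \ref{ThD}, it suffices to prove that $\Gamma:\cS^0_+\to\ell^2_{1/4}$ is real-analytic. For this we bound it on a complex neighbourhood of each point.

For large $n$, formulas \eqref{Prod}, \eqref{Zero} and the product for $\sin(\pi y_n/4)$ give
$$
\frac{\dot w(\l_{2n+1})}{\dot w^0(\l^0_{2n+1})}=e^{-\alpha_{2n+1}y_n+O(1/n)}\lim_{k\to\infty}\prod_{0<|j|\le k}\Bigl(1+\frac{y_n-y_{n-j}}{4j}\Bigr).
$$
On a small complex neighbourhood all factors stay in a compact subset of the right half-plane. Put $V_n=\sum_{j\ne0}j^{-2}|y_n-y_{n-j}|$. Taking logarithms, we get
$$
\Gamma_n(y)=\sum_{j\ne0}\frac{y_{n-j}}{4j}-\sum_j\frac{y_{n-j}}{4j+2}+O(V_n+n^{-1})=O(V_n+n^{-1}).
$$
The last step holds because the difference of the two kernels is $O(j^{-2})$ and has sum zero. For $j\ge1$, with $E_k=0$ for $k<0$, Young's inequality gives
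$$
\|\{y_n-y_{n\pm j}\}_{n\ge0}\|_{\ell^2_{1/4}}\le\|y\|_{\cH^0}\sum_{k\ge0}(1+k)^{1/4}|E_k-E_{k-j}|\le Cj^{3/4}\|y\|_{\cH^0}.
$$
Hence $\|V\|_{\ell^2_{1/4}}\le C\|y\|_{\cH^0}$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ThM} for $l\ge1$]
We pass from $l$ to $l+1$ by removing the ground state. This is a classical device; see \cite{KST} for singular potentials. Let $\vp\sim x^{l+1}$ be the regular solution. The usual Volterra iteration at $0$ shows that $\vp'/\vp\sim(l+1)/x$. For $l\ge1$ every solution independent of $\vp$ behaves like a nonzero multiple of $x^{-l}$, with logarithmic derivative $\sim-l/x$.

Let $f$ be a positive solution on $(0,\infty)$ at $\l_*$ with $m=f'/f\sim j/x$ at $0$, where $j=l+1$ or $j=-l\le-1$. We claim that the Darboux transform replaces $l(l+1)$ by $j(j+1)$ and keeps the perturbation in $L^2$. At infinity this is the proof of Lemma \ref{Darb}. Near $0$ the function $z=m-j/x=o(1/x)$ satisfies
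$$
z'+(m+j/x)z=F,\qquad F=x^2+q-\l_*,
$$
and $m+j/x\sim2j/x$. Solving this equation on a small interval $(0,x_0)$ gives
$$
\frac{|z(x)|}x\le\frac1x\int_0^x|F|\,dt\quad(j\ge1),\qquad \frac{|z(x)|}x\le C+\int_x^{x_0}\frac{|F|}t\,dt\quad(j\le-1).
$$
By Hardy's inequalities $z/x\in L^2(0,x_0)$. Hence $z'\in L^2(0,x_0)$, which proves the claim.

Take for $f$ the ground state of $T^{(l)}$, so that $\l_*=\l_0^{(l)}$. We obtain an operator $T^{(l+1)}$ with some $\widehat q\in L^2$, and $\widehat q=0$ if $q=0$. Its regular solution at $\l-2$ is
$$
\widehat\vp=\frac{2l+3}{f}\int_0^xf\vp\,dt=\frac{2l+3}{\l_*-\l}\,\cD\vp .
$$
The integral expression is not in $L^2$ for $\l=\l_*$. With \eqref{DPsi}, this shows that the new eigenvalues are $\l^{(l)}_n-2$, $n\ge1$. Also, $\|\cD\vp_n\|^2=(\l_n^{(l)}-\l_*)\|\vp_n\|^2$ by \eqref{DId}. Write $\widetilde\nu=\nu(q)-\nu(0)$. Then for $n\ge1$
\begin{equation}\label{Shift}
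\mu^{(l+1)}_{n-1}(\widehat q)=\mu_n^{(l)}(q),\qquad
\widetilde\nu^{(l+1)}_{n-1}(\widehat q)=\widetilde\nu_n^{(l)}(q)+\log\frac{\l^{(l)}_n-\l_*}{4n}.
\end{equation}

Conversely, let $\widehat q\in L^2$, and let $\l_*-2$ lie below the spectrum of the corresponding $T^{(l+1)}$. Consider the positive solutions at $\l_*-2$ which are square integrable at neither end. Up to a factor, they are $f_t=\widehat\psi_++t\widehat\vp$, $t>0$. The transform with $f_t$ gives an operator $T^{(l)}$ with $q\in L^2$ and ground state $1/f_t$. All preimages of $(\widehat q,\l_*)$ arise in this way, since the reciprocal of a ground state is such a solution. The leading term of $f_t$ at $0$ does not depend on $t$. Integrating $(\widehat\vp/f_t)'$ gives $\int_0^\infty f_t^{-2}dx=1/(t\{\widehat\psi_+,\widehat\vp\})$. So $\nu_0^{(l)}=\log t+{\rm const}$.

Thus $q\mapsto(\widehat q,\l_0^{(l)},\nu_0^{(l)})$ is a bijection of $L^2(\R_+)$ onto the set of triples in $L^2(\R_+)\times\R^2$ with $\l_0^{(l)}-2<\l_0^{(l+1)}(\widehat q)$. Adding or deleting a first term preserves membership in $\cH^0$ and in $\ell^2_{1/4}$. The logarithms in \eqref{Shift} are $O(1/n)$, so they form a sequence in $\ell^2_{1/4}$. Hence bijectivity for $l$ implies bijectivity for $l+1$.
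\end{proof}

\appendix
\section{Appendix}

\noindent{\bf A.1 The unperturbed equation.} The solution $\psi_+^0$ is a Weber function, and
\begin{equation}\label{Zero}
\psi^0_+(0,\l)=c\,\omega^{-1/2}\cos\tfrac{\pi(\l-1)}4,\qquad(\psi^0_+)'(0,\l)=c\,\omega^{1/2}\sin\tfrac{\pi(\l-1)}4,
\end{equation}
where
$$
c(\l)^2=\frac2{\sqrt\pi}\,\Gamma\Bigl(\frac{\l+1}2\Bigr),\qquad\omega(\l)=2\,\Gamma\Bigl(\frac{\l+3}4\Bigr)\Big/\Gamma\Bigl(\frac{\l+1}4\Bigr).
$$
For $\l\in\C$ with $0\le\arg\l<2\pi$ put
\begin{gather*}
\rho(x)=1+|\l|^{1/12}+|x^2-\l|^{1/4},\qquad\sigma(x)=\int_0^x\bigl|{\rm Re}\sqrt{t^2-\l}\,\bigr|\,dt,\\
\Lambda(\l)=|\l/2e|^{{\rm Re}\,\l/4}\,e^{(\pi-\arg\l)\,{\rm Im}\,\l/4}.
\end{gather*}
Let $J^0(\cdot,t)$ be the unperturbed solution with value $0$ and derivative $1$ at $t$. We quote from \cite[Lemmas 2.1, 2.3]{CKK1} (see also \cite[Lemma A.1]{CK}) the estimates
\begin{equation}\label{Olver}
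|\partial_x^j\psi_+^0(x,\l)|\le C\Lambda\rho^{2j-1}(x)e^{-\sigma(x)},\qquad
|\partial^j_xJ^0(x,t)|\le C\,\frac{\rho^{2j-1}(x)}{\rho(t)}\,e^{|\sigma(x)-\sigma(t)|}.
\end{equation}
They hold for $j=0,1$, $x,t\ge0$ and $\l\in\C$, with an absolute constant $C$. Stirling's formula gives $c_n\asymp\Lambda(\l_n^0)$, $\omega_n=(\l_n^0)^{1/2}(1+O(1/n))$, and
\begin{equation}\label{Lower}
|\partial_x^j\psi^0_+(0,\l)|\asymp\Lambda\rho^{2j-1}(0)\qquad\text{for }|\l|=2k,\quad k=1,2,\dots
\end{equation}
In particular, for $\l=\l_n^0$,
\begin{equation}\label{UE}
|u_n|\le C\rho^{-1}e^{-\sigma},\qquad|e_n^\pm|\le C\rho^{-1}e^{\sigma}.
\end{equation}

\medskip\noindent{\bf A.2 The perturbed equation.} For complex $q$ and $|\l|\ge2$ we have
\begin{equation}\label{Beta}
\beta:=\int_0^\infty\frac{|q|}{\rho^2}\,dx\le C\|q\|_\g\Bigl(\int_0^\infty\frac{dx}{(1+x)^{2\g}\rho^4}\Bigr)^{1/2}\le C\|q\|_\g\,|\l|^{-\vk'}\log^{1/2}|\l| .
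\end{equation}
To see this, use $\rho^4\ge|\l|^{1/3}+|x^2-|\l||$ and split the integral at $\frac12|\l|^{1/2}$.

\begin{lemma}\label{Pert}
(i) For complex $q\in L^2(\R_+)$ the solution $\psi_+$ exists. Both $\psi_+$ and $\psi_+'$ are entire in $(\l,q)$, and $\psi_+'/\psi_+\sim-x$ as $x\to\infty$. Every solution $y$ independent of $\psi_+$ satisfies $y\sim{\rm const}/(x\psi_+)$ and $y'/y\sim x$.

\noindent(ii) On the circles $|\l|=2k\to\infty$, uniformly for bounded complex $\xi,\widetilde\xi$ and $x\ge0$,
$$
w(\l)=w^0(\l)(1+o(1)),\qquad|\vp(x,\l,\xi)\,\psi_+(x,\l,\widetilde\xi)|\le C|w^0(\l)|\,\rho^{-2}(x).
$$
\end{lemma}

\begin{proof}
(i) Iterate the equation $\psi_+=\psi_+^0-\int_x^\infty J^0(x,t)q\psi_+\,dt$. By \eqref{Olver} the series converges locally uniformly in $(\l,q)$, and
\begin{equation}\label{Volt}
|\partial_x^j(\psi_+-\psi^0_+)|\le C\Lambda\rho^{2j-1}e^{-\sigma}\Bigl(\exp\Bigl(C\int_x^\infty|q|\rho^{-2}dt\Bigr)-1\Bigr),\qquad j=0,1.
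\end{equation}
For fixed $\l$ and large $x$ we have $\rho^{2j-1}e^{-\sigma}\asymp|\partial^j_x\psi^0_+|$. This gives the asymptotics of $\psi_+$ and $\psi_+'$. For large $x$ the other solutions are $\psi_+(C_1+C_2\int_{x_0}^x\psi_+^{-2}dt)$, and $\int_{x_0}^x\psi_+^{-2}dt\sim\psi_+^{-2}/(2x)$.

(ii) The first claim follows from \eqref{Lower}, \eqref{Beta} and \eqref{Volt}. Iteration from $x=0$ gives
$$
|\vp(x)|\le C\bigl(\rho(0)|\vp(0)|+|\vp'(0)|/\rho(0)\bigr)\rho^{-1}(x)e^{\sigma(x)+C\beta}.
$$
In each of the three problems the bracket is $O(|w^0|/\Lambda)$ by \eqref{Lower} and \eqref{Volt}. Multiply by the bound for $\psi_+$.
\end{proof}

\noindent{\bf A.3 The maximal inequality.} Let $\l=\l_n^0$, $n\ge2$. Put
$$
x_n=(\l-\l^{1/3})^{1/2},\qquad k_n(x)=(\l-x^2)^{1/2},\qquad S_n(x)=\int_0^xk_n\,dt,
$$
so that $k_n\ge\l^{1/6}$ on $[0,x_n]$. Uniformly in $n$ and $x\ge0$,
\begin{equation}\label{Schur}
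\int_{x_n}^\infty\rho^2(t)e^{-2|\sigma(t)-\sigma(x)|}dt\le C,\qquad\int_0^\infty\rho^{-2}(t)e^{-2|\sigma(t)-\sigma(x)|}dt\le C .
\end{equation}
Indeed, the zone $|t^2-\l|\le\l^{1/3}$ has length $O(\l^{-1/6})$, and $\rho^2=O(\l^{1/6})$ there. To the right of this zone $\rho^2\le C\sigma'$. This gives the first bound. The second follows from it, since $\rho\ge1$ and $\int_0^{x_n}k_n^{-1}dt\le\frac\pi2$. Define
$$
M_n(f)=\max_\pm\sup_{0\le t\le x_n}\Bigl|\int_0^tf\,(e_n^\pm)^2dx\Bigr|,\qquad D_n(f)=\Bigl(\int_{x_n}^\infty|f|^2\rho^{-6}dx\Bigr)^{1/2}.
$$

\begin{lemma}\label{Max}
Let $q$ belong to the complexification of $\bH^\g_+$.

\noindent(i) We have $M_n(1)+D_n(1)\le Cn^{-1/3}$ and $D_n(q)\le Cn^{-\vk}\|q\|_\g$.

\noindent(ii) For $N\ge2$,
$$
\Bigl(\sum_{N\le n<2N}\bigl(M_n(q)+D_n(q)\bigr)^2\Bigr)^{1/2}\le CN^{-\frac1{12}-\frac\g4}\log^{1/2}N\cdot\|q\|_\g .
$$
\end{lemma}

\begin{proof}
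(i) Write $k=k_n$. The functions $k^{-1/2}e^{\pm iS_n}$ solve $y''+k^2y=Vy$ with $V=k^{1/2}(k^{-1/2})''=O(\l k^{-4})$. On $[0,x_n]$ we have $\int_0^x|V|k^{-1}dt\le C\l^{1/2}k^{-3}(x)\le C$. The Cauchy data of these functions at $0$ agree with those of $(\pm i)^ne_n^\pm$ up to factors $1+O(1/\l)$. Gronwall's inequality therefore gives
\begin{equation}\label{WKB}
(e_n^\pm)^2=(-1)^nk_n^{-1}e^{\pm2iS_n}+O(\l^{1/2}k_n^{-4}),\qquad0\le x\le x_n .
\end{equation}
Integrate the first term by parts, using the monotonicity of $k_n^{-2}$, and the second term directly. This yields
\begin{equation}\label{Prim}
\Bigl|\int_0^t(e_n^\pm)^2dx\Bigr|\le Ck_n^{-2}(t),\qquad t\le x_n,
\end{equation}
and so $M_n(1)\le Cn^{-1/3}$. Next,
$$
D_n(1)^2\le C\l^{-1/2}\int_\R(\l^{1/3}+|y|)^{-3/2}dy\le C\l^{-2/3}.
$$
Finally, $D_n(q)\le\l^{-1/4}x_n^{-\g}\|x^\g q\|_{L^2}$.

(ii) Let $\g=0$ first, and let $n,m\in[N,2N)$. We have $\sum_n\rho^{-6}(x,\l_n^0)\le CN^{-1/6}$ for every $x$. Hence $\sum_nD_n(q)^2\le CN^{-1/6}\|q\|_0^2$.

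Regard the error term in \eqref{WKB} as a kernel in $(n,x)$, supported in $x\le x_n$. Its integrals over $x$ are $O(N^{-1/3})$, and its sums over $n$ are $O(N^{1/6})$. By the Schur test, its absolute value defines an operator $L^2\to\ell^2$ of norm $O(N^{-1/12})$.

For the main term, choose arbitrary points $\tau_n\in[0,x_n]$. Put $f_n=k_n^{-1}e^{2iS_n}$ on $[0,\tau_n]$ and $f_n=0$ elsewhere. Then $\|f_n\|_{L^2}^2\le CN^{-1/2}\log N$. For $n\ne m$ we have $k_n-k_m=2(n-m)/(k_n+k_m)$, so
$$
\int_0^\infty f_n\overline{f_m}\,dx=\frac1{4i(n-m)}\int_0^{\min(\tau_n,\tau_m)}\Bigl(\frac1{k_n}+\frac1{k_m}\Bigr)\,d\,e^{2i(S_n-S_m)}=O\Bigl(\frac{N^{-1/6}}{|n-m|}\Bigr).
$$
The last step holds because $k_n^{-1}+k_m^{-1}$ is monotone and at most $2N^{-1/6}$. Thus the Gram matrix of $\{f_n\}$ has norm $O(N^{-1/6}\log N)$, and
$$
\sum_n|(q,f_n)|^2\le CN^{-1/6}\log N\cdot\|q\|_0^2 .
$$
The same holds for $\overline{f_n}$. The constant does not depend on the points $\tau_n$, so we may choose them to attain the suprema. This proves (ii) for $\g=0$.

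Let $\g=1$, and split $q$ at $x=N^{1/4}$. The outer part has $L^2$ norm $O(N^{-1/4}\|q\|_1)$, and the case $\g=0$ applies to it. For the inner part $D_n=0$. Integration by parts with \eqref{Prim} bounds its $M_n$ by
$$
CN^{-1}\bigl(\|q\|_{L^\infty}+N^{1/8}\|q'\|_{L^2}\bigr)\le CN^{-7/8}\|q\|_1 .
$$
Its contribution is therefore $O(N^{-3/8}\|q\|_1)$, which proves (ii) for $\g=1$.

For $0<\g<1$, split the expansion of $q$ in the functions $\widetilde\psi_k$ at $k=N^{1/2}$. This gives $q=q_0+q_1$ with $\|q_0\|_0\le CN^{-\g/4}\|q\|_\g$ and $\|q_1\|_1\le CN^{(1-\g)/4}\|q\|_\g$. The left-hand side of (ii) is a seminorm, so the claim follows from the two cases already proved.
\end{proof}

\end{document}
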